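\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{refthm}{Theorem}
\renewcommand{\therefthm}{\Alph{refthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Extremal Problems in the Ball]{Extremal Problems in the Ball and the
Failure of Regularity for Polynomial Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

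\begin{abstract}
In the unit disc, the extremal function of a linear functional on $A^p$ or
$H^p$ inherits regularity from the kernel of the functional. We show that this
principle is false in the unit ball of $\C^n$. For every $p\ne2$ in
$(1,\infty)$ and all large $n$, each of the two spaces has a polynomial kernel
whose extremal function is unbounded, and does not even belong to
$A^{p+C/\sqrt n}$. For large $p$, unbounded examples occur already in the
Bergman space of the ball of $\C^4$. We also prove a growth estimate for Bergman
space extremal functions which shows that the order $\sqrt n$ in the growth
exponent of our examples is sharp. Ryabykh's theorem holds in every dimension,
but none of its extensions to larger exponents does.
\end{abstract}

\maketitle

Let $\B$ be the unit ball of $\C^n$, with normalized volume measure $V$. The
Bergman space $A^p$ consists of the analytic functions $f$ in $\B$ with
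\[
\|f\|_{A^p}=\left\{\int_\B|f|^p\,dV\right\}^{1/p}<\infty .
\]
Let $1<p<\infty$ and $q=p/(p-1)$. A nonzero $k\in A^q$ is the \emph{kernel} of
the functional $\phi(f)=\int_\B f\conj k\,dV$. Exactly one $F\in A^p$ of norm
one maximizes $\Rp\phi$, and it is called the \emph{extremal function} for $k$.
The same terms apply to the Hardy space $H^p$, with surface measure in place of
volume.

A basic question about these problems is whether a regular kernel forces a
regular extremal function (see the survey \cite{BK}). In the disc there are
many affirmative answers. If $k$ is a polynomial, then $F$ is continuous in the
closed disc, by work of Macintyre and Rogosinski \cite{MR} for $H^p$ and of
Khavinson and Stessin \cite{KS} for $A^p$. For the Bergman space problem,
Ryabykh \cite{Ry} proved that $k\in H^q$ implies $F\in H^p$. Ferguson showed
that $k\in H^{q_1}$ implies $F\in H^{(p-1)q_1}$ for $q\le q_1<\infty$, and that
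$F$ is bounded when the Taylor coefficients of $k$ decay fast enough, first for
even $p$ \cite{F1} and then for all $p$ \cite{F2}. Further results of this kind
are in \cite{BR,F3}. In several variables, extremal functions are the objects
of the $p$-Bergman theory of Chen and Zhang \cite{CZ}. Those with polynomial
kernels are, up to constant factors, among the generalized $p$-Bergman kernels
of Bao, Guan and Sun \cite{BGS}. These papers establish interior regularity,
but we know of no earlier result deciding whether such functions are bounded in
the ball.

We show that they need not be, and we find how large they can be. For
$p\ne2$ we prove the following.
\begin{itemize}
\item If $n$ is large, then in both $A^p$ and $H^p$ some polynomial kernel has
an unbounded extremal function, which lies outside $A^{p+C_p/\sqrt n}$.
\item If $p$ is large, an unbounded example exists in $A^p$ for $n=4$, and in
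$H^p$ for $n=5$.
\item The worst growth exponent of an $A^p$ extremal function with polynomial
kernel is $(n+1-\beta)/p$, where $\beta$ has exact order $\sqrt n$ as
$n\to\infty$. For arbitrary functions in $A^p$ it is $(n+1)/p$.
\item For $q_1\ge q$, the implication
$k\in H^{q_1}\Rightarrow F\in H^{(p-1)q_1}$ holds in all dimensions if and only
if $q_1=q$.
\end{itemize}

With $w=z_n$, the main term of each example is a multiple of
\[
(1-w^2)^{-1-\gamma}\left[\Bigl(\frac{1+w}{1-w}\Bigr)^{i\tau}z_1^2+2cz_1z_2
-\Bigl(\frac{1+w}{1-w}\Bigr)^{-i\tau}z_2^2\right].
\]
We choose $\gamma$, $\tau$ and $c$ by a degree argument so that the leading
singularity of the kernel cancels. A small perturbation then makes the kernel a
polynomial. Self-similar singularities are a classical source of
counterexamples for elliptic systems, as in De Giorgi \cite{DG} and
\v Sver\'ak and Yan \cite{SY}, and complex exponents were used for this purpose
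by Frehse \cite{Fr}. In those papers the equation is designed to fit the
solution, whereas here it is prescribed. We do not know what happens in $A^p$
for $n=2,3$, or in $H^p$ for $n=2,3,4$.

\section{Extremal Problems in the Ball}

Throughout, $1<p<\infty$ and $\nu=p/2$. We write $\D$ for the unit disc, $dA$
for area measure, $\sigma$ for normalized surface measure on $\partial\B$, and
$\langle a,b\rangle=\sum a_j\conj{b_j}$. The notation $a\asymp b$ means that
$a/b$ lies between two positive constants. Points of $\B$ are written
$z=(z',w)$ with $w=z_n$.

Let $f_r(z)=f(rz)$, and let $M_p(f,r)$ be the norm of $f_r$ in $L^p(\sigma)$.
An analytic function is in $H^p$ when these means are bounded, and its boundary
values then identify it with an element of $L^p(\sigma)$. To treat the two
spaces together, we let $(X^p,m,d)$ stand for either
\[
(A^p,\,V,\,n+1)\qquad\text{or}\qquad(H^p,\,\sigma,\,n).
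\]
The monomials are orthogonal in $L^2(m)$, the polynomials are dense in $X^p$,
and
\begin{equation}\label{pointwise}
|f(z)|^p\le(1-|z|^2)^{-d}\,\|f\|_{X^p}^p .
\end{equation}
These facts are in \cite{Zhu1}. We use the following standard description of
extremal functions (see \cite{Sh}, p.~55).

\begin{refthm}\label{char}
A function $F\in X^p$ of norm one is extremal for a nonzero functional $\phi$
if and only if
\[
\int h\,|F|^{p-2}\conj F\,dm=\frac{\phi(h)}{\|\phi\|}\qquad
\text{for all }h\in X^p .
\]
\end{refthm}

In particular, suppose that $0\ne F\in X^p$ and that $|F|^{p-2}F$ is orthogonal
to all but finitely many monomials. Then $F/\|F\|$ is the extremal function for
a polynomial kernel.

The cancellation we need is expressed through the Legendre function
$P_\nu(y)={}_2F_1(-\nu,\nu+1;1;(1-y)/2)$. The classical formulas for it that we
use are in Chapters 2 and 3 of \cite{Er}. For real $c$ put
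\[
N_c(x)=P_\nu\Bigl(\frac{c^2+\cosh x}{c^2+1}\Bigr).
\]

\begin{definition}
Let $\alpha>0$. A triple $(c,\tau,\beta)$ with $c\in\R$ and $\tau,\beta>0$ is
\emph{balanced} for $(p,\alpha)$ if, with $N=N_c(2\tau\theta)$, each of the
functions
\begin{equation}\label{balanced}
N\cos\beta\theta,\qquad\frac{\partial N}{\partial c}\cos\beta\theta,\qquad
\frac{\partial N}{\partial\theta}\sin\beta\theta
\end{equation}
has integral zero over $(-\pi/2,\pi/2)$ with respect to
$\cos^\alpha\theta\,d\theta$.
\end{definition}

We will see that a balanced triple with $\alpha=p+d-2$ and $\beta<d$ produces
an unbounded extremal function. Such triples are supplied by the next two
lemmas, which are proved in Section \ref{lemmas}.

\begin{lemma}\label{largealpha}
Let $p\ne2$. There is a constant $C_p$ such that, for all sufficiently large
$\alpha$, there is a balanced triple for $(p,\alpha)$ with
$\beta\le C_p\sqrt\alpha$.
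\end{lemma}

\begin{lemma}\label{largep}
Fix $d\ge2$. For all sufficiently large $p$, there is a balanced triple for
$(p,p+d-2)$ with $4<\beta<5$.
\end{lemma}

\section{Reduction to the Disc}

In this section and the next, $n\ge3$ and $\alpha=p+d-2$. For $v\in\C^3$ let
\[
Q_v(z_1,z_2)=v_1z_1^2+\sqrt2\,v_2z_1z_2+v_3z_2^2,\qquad
\Delta(v)=v_2^2-2v_1v_3 .
\]
Let $\Phi(v)$ be the integral of $|Q_v|^pe^{-|z_1|^2-|z_2|^2}$ over $\C^2$,
normalized so that $\Phi(0,1,0)=1$. Then $\Phi$ is of class $C^1$ and
$\Phi(v)\asymp|v|^p$. We write $J=\partial\Phi/\partial\conj v$, a map of
$\C^3$ into itself.

\begin{theorem}\label{reduction}
Let $f:\D\to\C^3$ be analytic and not identically zero, with
$\int_\D|f|^p(1-|w|^2)^\alpha\,dA<\infty$. Suppose that
\begin{equation}\label{disc}
\int_\D\langle J(f),h\rangle(1-|w|^2)^\alpha\,dA=0
\end{equation}
for all $\C^3$-valued polynomials $h$ vanishing to a sufficiently high order at
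$0$. Then $F(z)=Q_{f(w)}(z_1,z_2)$ is a positive multiple of the $X^p$ extremal
function for a polynomial kernel.
\end{theorem}

\begin{proof}
For fixed $w$, the variable $z'$ runs over a ball or sphere of radius
$(1-|w|^2)^{1/2}$. Since $|Q_v|^p$ is homogeneous of degree $2p$, polar
coordinates give
\begin{equation}\label{norms}
\int|F|^p\,dm=C\int_\D\Phi(f)(1-|w|^2)^\alpha\,dA ,
\end{equation}
with $C$ independent of $f$. Applying this to dilations shows that $F\in X^p$.

The function $F$ does not depend on $z_3,\dots,z_{n-1}$, and it is multiplied
by $e^{2it}$ when $(z_1,z_2)$ is multiplied by $e^{it}$. So $|F|^{p-2}F$ is
orthogonal to every monomial that is not of the form $z_1^az_2^{2-a}w^j$. A
monomial of this form equals $Q_{h(w)}$, where $h$ vanishes to order $j$.
Replace $f$ by $f+\epsilon h$ in \eqref{norms} and differentiate with respect
to $\conj\epsilon$ at $0$. By \eqref{disc}, this monomial too is orthogonal to
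$|F|^{p-2}F$ when $j$ is large. Now apply Theorem \ref{char}.
\end{proof}

The function $\Phi$ can be computed explicitly.

\begin{theorem}\label{formula}
If $\Delta(v)\ne0$, then
$\Phi(v)=|\Delta(v)|^\nu P_\nu(|v|^2/|\Delta(v)|)$. On this set $\Phi$ is real
analytic, and the matrix $(\partial^2\Phi/\partial\conj{v_j}\,\partial v_k)$ is
positive definite.
\end{theorem}

\begin{proof}
The symmetric matrix of $Q_v$ has Hilbert-Schmidt norm $|v|$ and determinant
$-\Delta(v)/2$. So both sides of the formula are unchanged by unitary
substitutions in $Q_v$, and both are homogeneous of degree $p$. We may
therefore assume that $Q_v=\sqrt2\,z_1(az_1+z_2)$ with $a\ge0$. Then $\Delta=1$
and $|v|^2=1+2a^2$. In the variables $z_1$ and $\zeta=az_1+z_2$, the Gaussian
is $e^{-(1+a^2)|z_1|^2-|\zeta|^2}\,|e^{az_1\conj\zeta}|^2$. Expanding the last
exponential and using Pfaff's transformation, we get
\[
\Phi(v)=\sum_{j=0}^\infty\frac{(1+\nu)_j^2}{j!^2}\,
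\frac{a^{2j}}{(1+a^2)^{1+\nu+j}}
={}_2F_1(-\nu,\nu+1;1;-a^2)=P_\nu(1+2a^2).
\]
The Levi form of $\Phi$ in a direction $h\ne0$ is a positive multiple of the
Gaussian integral of $|Q_v|^{p-2}|Q_h|^2$, and so is positive.
\end{proof}

Given a triple $(c,\tau,\beta)$, define
\[
v^c=\bigl(2^{-1/2},\,c,\,-2^{-1/2}\bigr),\qquad
U(\xi)=\operatorname{diag}(e^{i\tau\xi},1,e^{-i\tau\xi}),\qquad
\xi=\rho+i\theta .
\]
The matrix $U(\xi)$ preserves $\Delta$. For real $\xi$ it comes from a unitary
substitution, so it also preserves $\Phi$. Hence
$\Phi_\theta(v)=\Phi(U(\xi)v)$ does not depend on $\rho$. Put
$J_\theta=\partial\Phi_\theta/\partial\conj v$. It is a smooth function of
$(\theta,v)$ for $v$ near $v^c$.

\begin{corollary}\label{cancel}
If $(c,\tau,\beta)$ is balanced for $(p,\alpha)$, then
\[
\int_{-\pi/2}^{\pi/2}e^{\pm i\beta\theta}J_\theta(v^c)\cos^\alpha\theta\,
d\theta=0 .
\]
\end{corollary}

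\begin{proof}
By Theorem \ref{formula}, $\Phi_\theta(v^c)=(1+c^2)^\nu N_c(2\tau\theta)$.
Since $\Phi_\theta(\conj v)=\Phi_\theta(v)$, the vector $2J_\theta(v^c)$ is the
gradient at $v^c$ of the restriction of $\Phi_\theta$ to $\R^3$. Its inner
products with $v^c$, $(0,1,0)$ and $-2^{-1/2}\tau(1,0,1)$, which form a basis,
are
\[
p\,\Phi_\theta(v^c),\qquad\frac{\partial}{\partial c}\Phi_\theta(v^c),\qquad
\frac{\partial}{\partial\theta}\Phi_\theta(v^c).
\]
The first two are even in $\theta$ and the third is odd. So the claim follows
from the vanishing of the integrals of \eqref{balanced}.
\end{proof}

\section{Unbounded Extremal Functions}

We now pass from a balanced triple to an extremal function.

\begin{theorem}\label{construction}
Let $n\ge3$, let $(c,\tau,\beta)$ be balanced for $(p,p+d-2)$, and suppose that
$\gamma=(d-\beta)/p>0$. Then there is a polynomial kernel whose $X^p$ extremal
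function $F$ satisfies
\[
M_\infty(F,r)\asymp(1-r)^{-\gamma}\qquad\text{as }r\to1 .
\]
Moreover, $F\in A^s$ if and only if $s\gamma<n+1$, and $F\in H^s$ if and only
if $s\gamma<n$.
\end{theorem}

The proof takes place in the strip
$\Sigma=\{\xi=\rho+i\theta:|\theta|<\pi/2\}$, which $w=\tanh(\xi/2)$ maps onto
$\D$. Let $d\mu=\cos^\alpha\theta\,d\rho\,d\theta$ and
\[
g=1-w^2=\cosh^{-2}(\xi/2),\qquad\omega=\arg g,\qquad
\omega_\pm=\omega\pm\theta=-2\arg(1+e^{\mp\xi}).
\]
Since $\Rp g>0$, we use principal arguments and powers. Note that
$|g|\asymp e^{-|\rho|}$, and that $\omega_\pm$ and all its derivatives are
$O(e^{-|\rho|})$ as $\rho\to\pm\infty$. From $dw=\frac12g\,d\xi$ and
$1-|w|^2=|g|\cos\theta$ we get
\begin{equation}\label{change}
(1-|w|^2)^\alpha\,dA=\tfrac14|g|^{\alpha+2}\,d\mu .
\end{equation}
Fix smooth functions $\chi_\pm(\rho)\ge0$ with sum $1$, such that $\chi_\pm=1$
when $\pm\rho\ge1$.

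Let $\cL^l$ be the Hilbert space of $\C^3$-valued functions on $\Sigma$ whose
$\rho$-derivatives of orders $0,\dots,l$ are in $L^2(\mu)$, and let $\cH^l$ be
its subspace of analytic functions. The orthogonal projection $\Pi$ of $\cL^0$
onto $\cH^0$ commutes with real translations, so it maps $\cL^l$ boundedly into
$\cH^l$. By the Paley-Wiener theorem, $\cH^l$ consists of the functions
$u(\xi)=\int_\R\hat u(t)e^{it\xi}\,dt$ for which the equivalent norm
\[
\|u\|_l^2=2\pi\int_\R|\hat u(t)|^2(1+t^2)^l\,W(t)\,dt
\]
is finite, where
\[
W(t)=\int_{-\pi/2}^{\pi/2}e^{-2t\theta}\cos^\alpha\theta\,d\theta
\asymp e^{\pi|t|}(1+|t|)^{-\alpha-1}.
\]
For $l=0$ this is exactly the norm of $L^2(\mu)$. The Cauchy-Schwarz inequality
shows that
\begin{equation}\label{sobolev}
\sup_\Sigma|u^{(j)}|\le C\|u\|_l\qquad\text{if }l>\alpha+2\text{ and }j\le l/2.
\end{equation}

We need one more lemma, also proved in Section \ref{lemmas}. The way $\delta$
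is chosen in it comes from Kondrat'ev's theory of conical points \cite{Ko}. The
perturbation of a homogeneous singular solution by terms of lower order has a
precedent for minimal surfaces in \cite{CHS}.

\begin{lemma}\label{fredholm}
Let $S_\theta y=A_\theta y+B_\theta\conj y$, where $A_\theta$ and $B_\theta$
are $3\times3$ matrices depending continuously on $\theta\in[-\pi/2,\pi/2]$,
and $A_{\pm\pi/2}$ are invertible. Let $\beta$ be real. Then there is a
$\delta\in(0,1)$ such that, for every $l$, the real-linear operator
\[
Lu=\Pi\bigl(e^{i(\beta+\delta)\omega}S_\theta(e^{i\delta\omega}u)\bigr)
\]
on $\cH^l$ has closed range of finite codimension.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{construction}]
Write $v=v^c$, and let $S_\theta=DJ_\theta(v)$ be the real derivative of
$J_\theta$ at $v$. Its complex-linear part $A_\theta$ is positive definite by
Theorem \ref{formula}. Take $\delta$ from Lemma \ref{fredholm}, and fix an
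integer $l>\alpha+2$. We look for a solution of \eqref{disc} of the form
\[
f=g^{-1-\gamma}\,U(\xi)(v+g^\delta u),
\]
with $u$ small in $\cH^l$. By \eqref{sobolev}, any such $f$ satisfies
\begin{equation}\label{size}
|f(w)|\asymp|1-w^2|^{-1-\gamma}.
\end{equation}
As $p(1+\gamma)=\alpha+2-\beta<\alpha+2$, the integrability hypothesis of
Theorem \ref{reduction} holds.

Given a $\C^3$-valued polynomial $h(w)$, define $\eta$ by
$h=g^{-1-\gamma-\beta-\delta}U(\xi)\eta$. Then $g^{-\delta}\eta$ is analytic on
the closed strip, and it and its derivative decay exponentially as
$|\rho|\to\infty$. We have
\[
\Phi(f+\epsilon h)=|g|^{\beta-\alpha-2}\,
\Phi_\theta(v+g^\delta u+\epsilon g^{-\beta-\delta}\eta).
\]
Differentiating with respect to $\conj\epsilon$ and using \eqref{change}, we
obtain
\begin{equation}\label{strip}
4\int_\D\langle J(f),h\rangle(1-|w|^2)^\alpha\,dA
=\int_\Sigma\bigl\langle e^{i\beta\omega}J_\theta(v+g^\delta u),\,
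g^{-\delta}\eta\bigr\rangle\,d\mu .
\end{equation}

The first task is to cancel the part of
$e^{i\beta\omega}J_\theta(v+g^\delta u)$ that does not decay. Let
\[
Y_\pm(\theta)=\int_{-\pi/2}^\theta e^{\mp i\beta t}J_t(v)\cos^\alpha t\,dt,
\qquad
Z=\frac{(\partial_\theta+i\partial_\rho)(\chi_+Y_++\chi_-Y_-)}
{\cos^\alpha\theta}.
\]
By Corollary \ref{cancel}, $Y_\pm$ vanish at both ends of the interval, so
$|Y_\pm|\le C\cos^{\alpha+1}\theta$. The operator
$\partial_\theta+i\partial_\rho$ annihilates conjugates of analytic functions.
Hence integration by parts gives
$\int_\Sigma\langle Z,g^{-\delta}\eta\rangle\,d\mu=0$, and \eqref{strip} equals
$\int_\Sigma\langle G(u),\eta\rangle\,d\mu$, where
\[
G(u)=\conj g^{\,-\delta}
\bigl(e^{i\beta\omega}J_\theta(v+g^\delta u)-Z\bigr).
\]
When $\pm\rho\ge1$ we have $Z=e^{\mp i\beta\theta}J_\theta(v)$. So $G(0)$ and
all its $\rho$-derivatives are $O(e^{(\delta-1)|\rho|})$, and $G(0)\in\cL^l$.

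Next, $G(u)-G(0)=\Gamma(\xi,u(\xi))$, where
\[
\Gamma(\xi,y)=e^{i(\beta+\delta)\omega}\int_0^1
DJ_\theta(v+tg^\delta y)\,[e^{i\delta\omega}y]\,dt .
\]
Here $\Gamma(\xi,0)=0$, and for $y$ in a fixed small ball every derivative of
$\Gamma$ in $(\rho,y)$ is bounded. Apply the chain rule to
$\partial_\rho^j\,\Gamma(\xi,u(\xi))$ with $j\le l$. Each term is bounded by a
constant times a nonempty product of factors $|u^{(i)}|$, at most one of which
has $i>l/2$. We estimate a factor of highest order in $L^2(\mu)$ and the others
by \eqref{sobolev}. The same estimate applies to the derivative with respect to
$u$, and to the remainder in Taylor's formula, which is quadratic in the
increment. Thus $G$ is a $C^1$ map from a neighborhood of $0$ in $\cH^l$ into
$\cL^l$. The derivative of $\Pi G$ at $0$ is the operator $L$ of Lemma
\ref{fredholm}.

Let $\mathcal E$ be the space of those $e\in\cH^l$ for which $W\hat e$ is a
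$\C^3$-valued polynomial. If $u$ is orthogonal to $\mathcal E$ in $\cH^l$, then
all moments of $(1+t^2)^l\hat u$ vanish. This function is integrable against
$e^{|t|}$, so it is zero. Thus $\mathcal E$ is dense. By Lemma \ref{fredholm},
$\mathcal E$ has a finite-dimensional subspace $\mathcal E_0$ with
$L\cH^l+\mathcal E_0=\cH^l$. The map $(u,e)\mapsto\Pi G(u)+e$ on
$\cH^l\times\mathcal E_0$ then has surjective derivative at the origin. By the
implicit function theorem, it maps each neighborhood of the origin onto a
neighborhood of $\Pi G(0)$, and that neighborhood meets $\mathcal E$. So there
are arbitrarily small $u$ with $\Pi G(u)\in\mathcal E$.

Fix such a $u$, and let $R$ be the polynomial $W\,\widehat{\Pi G(u)}$. Then
\eqref{strip} equals
\[
\int_\Sigma\langle\Pi G(u),\eta\rangle\,d\mu
=2\pi\int_\R\langle R(t),\hat\eta(t)\rangle\,dt .
\]
This depends only on the derivatives $\eta^{(j)}(0)$ with $j\le\deg R$. Since
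$\eta$ and $h$ vanish to the same order at the origin, \eqref{disc} holds. By
Theorem \ref{reduction}, a multiple $F$ of $Q_{f(w)}(z_1,z_2)$ is extremal for
a polynomial kernel.

By \eqref{size}, $|F(z)|\le C|z'|^2|1-w^2|^{-1-\gamma}\le C(1-|w|)^{-\gamma}$.
Maximizing over the points with $|z|=r$ and $w=r^2$ gives the matching lower
bound for $M_\infty(F,r)$. Finally, apply \eqref{norms} with $s$ in place of
$p$. It shows that $F\in A^s$ exactly when
\[
\int_\D|1-w^2|^{-s-s\gamma}(1-|w|^2)^{s+n-1}\,dA<\infty,
\]
that is, when $s\gamma<n+1$. For $H^s$ the exponent $s+n-1$ becomes $s+n-2$.
\end{proof}

Our main result follows.

\begin{theorem}\label{main}
{\rm(a)} Let $p\ne2$. There are constants $n_0$ and $C$, depending only on $p$,
such that for every $n\ge n_0$, each of $A^p$ and $H^p$ has a polynomial kernel
whose extremal function $F$ satisfies
\[
M_\infty(F,r)\asymp(1-r)^{-\gamma}\quad\text{with}\quad
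\gamma\ge\frac{n+1-C\sqrt n}{p}>0,
\]
and $F\notin A^{p+C/\sqrt n}$.

{\rm(b)} Let $n\ge4$. For all sufficiently large $p$, some polynomial kernel
has an unbounded $A^p$ extremal function. The same is true for $H^p$ if
$n\ge5$.
\end{theorem}

\begin{proof}
For (a), Lemma \ref{largealpha} gives a balanced triple for $(p,p+d-2)$ with
$\beta=O(\sqrt n)$. Apply Theorem \ref{construction}, noting that
$(n+1)/\gamma=p+O(n^{-1/2})$. For (b), Lemma \ref{largep} gives a triple with
$\beta<5\le d$.
\end{proof}

The theorem can be restated for the Carath\'eodory-Fej\'er problem of minimal
interpolation.

\begin{corollary}
In each case of Theorem \ref{main}, finitely many Taylor coefficients can be
prescribed so that the function of least $X^p$ norm with those coefficients is
unbounded.
\end{corollary}

\begin{proof}
Prescribe the coefficients of $F$ at the monomials occurring in $k$. Every
competitor $f$ has $\phi(f)=\|\phi\|$. Hence $\|f\|\ge1$, with equality only
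for $f=F$.
\end{proof}

\section{Bounds on the Size of the Extremal Function}

In this section we show that the order $\sqrt n$ in the growth exponent of
Theorem \ref{main} is correct for $A^p$. We would like to apply Theorem
\ref{char} with $h$ equal to $F$ times a weight, so we need to approximate such
products by analytic functions. Averaging the multiplier against a reproducing
kernel is a familiar device from the theory of Hankel operators \cite{Zhu2}.
By averaging in only one variable, we obtain a constant that improves with the
dimension. Let $\varrho(w,u)=|w-u|/|1-w\conj u|$.

\begin{theorem}\label{distance}
Suppose that $s=2(n+1)/p\ge8$. Let $\psi:\D\to\C$ satisfy
$|\psi(w)-\psi(u)|\le\Lambda\varrho(w,u)$. Then, for every $f\in A^p$,
\[
\dist_{L^p(V)}\bigl(\psi(w)f,\,A^p\bigr)\le11\Lambda s^{-1/2}\|f\|_{A^p}.
\]
\end{theorem}

\begin{proof}
We may assume that $f$ is a polynomial. Put
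\[
d\lambda(u)=\frac{dA(u)}{\pi(1-|u|^2)^2},\qquad
K=\frac{1-|u|^2}{1-w\conj u},\qquad
Df=(s-1)f+\sum_{j<n}z_j\frac{\partial f}{\partial z_j},
\]
and define the analytic function
\[
f_\psi(z',w)=\int_\D\psi(u)\,K^s\,(Df)(Kz',u)\,d\lambda(u).
\]
If $\psi=1$ then $f_\psi=f$. Indeed, on terms of degree $j$ in $z'$ this is the
reproducing formula for the weight $(1-|u|^2)^{s+j-2}$.

For a function $h$ on $\B$, let $[h](w)$ be the $L^p$ norm of
\[
\zeta\mapsto(1-|w|^2)^{s/2}\,h\bigl((1-|w|^2)^{1/2}\zeta,\,w\bigr)
\]
over the unit ball of $\C^{n-1}$. Then
$\int_\B|h|^p\,dV=C\int_\D[h]^p\,d\lambda$. If $\varphi$ is analytic in that
ball and $|a|<1$, then Cauchy's formula on the complex lines through $0$ and
Minkowski's inequality give
\[
\|\varphi(a\,\cdot)\|_p\le\|\varphi\|_p,\qquad
\Bigl\|\Bigl(\sum\zeta_j\partial_j\varphi\Bigr)(a\,\cdot)\Bigr\|_p
\le\frac{\|\varphi\|_p}{1-|a|^2}.
\]
Since $|K|^2(1-|w|^2)=(1-\varrho^2)(1-|u|^2)$, we can apply these bounds with
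$|a|^2=1-\varrho^2$. The result is
\[
[f_\psi-\psi f](w)\le\Lambda\int_\D
\varrho\,(1-\varrho^2)^{s/2}(s+\varrho^{-2})\,[f](u)\,d\lambda(u).
\]
The kernel on the right is symmetric in $w$ and $u$. By M\"obius invariance its
integral in either variable is
\[
2\int_0^1(s\varrho^2+1)(1-\varrho^2)^{s/2-2}\,d\varrho
\le2\int_0^\infty(s\varrho^2+1)e^{-s\varrho^2/4}\,d\varrho
=6\sqrt{\pi/s}.
\]
So it defines an operator on $L^p(\lambda)$ of norm less than $11s^{-1/2}$.
\end{proof}

\begin{theorem}\label{upper}
Let $n\ge4p$ and $\beta=\frac1{64}\sqrt{n/p}$. Let $F$ be the $A^p$ extremal
function for a kernel $k\in A^q$ with functional $\phi$. Then for all $a\in\B$,
\[
\int_\B\frac{|F(z)|^p}{|1-\langle z,a\rangle|^\beta}\,dV
\le\Bigl(\frac3{\|\phi\|}\Bigr)^q
\int_\B\frac{|k(z)|^q}{|1-\langle z,a\rangle|^\beta}\,dV .
\]
If $k$ is bounded, then $M_\infty(F,r)=O((1-r)^{-(n+1-\beta)/p})$.
\end{theorem}

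\begin{proof}
After a rotation, $E=1-\langle z,a\rangle$ equals $1-|a|w$. Since
$|\arg E|<\pi/2$ and $|\nabla\arg E|\le2/(1-|w|^2)$, we have
\[
|\arg E(w)-\arg E(u)|\le\min\Bigl(\pi,\,\log\frac{1+\varrho}{1-\varrho}\Bigr)
\le4\varrho .
\]
Apply Theorem \ref{distance} to $\psi=e^{i\beta\arg E}$ and $f=FE^{-\beta/p}$.
As $44\beta s^{-1/2}<1/2$, there is an $f_1\in A^p$ with
$\|f_1-\psi f\|_p\le\frac12\|f\|_p$. Use $h=f_1E^{-\beta/q}$ in Theorem
\ref{char}. Because $\psi fE^{-\beta/q}=F|E|^{-\beta}$ and
$|E|^{-\beta/q}|F|^{p-1}=|f|^{p-1}$, H\"older's inequality gives
\[
\tfrac12\|f\|_p^p\le\Bigl|\int_\B h|F|^{p-2}\conj F\,dV\Bigr|
=\frac{|\phi(h)|}{\|\phi\|}
\le\frac{3\|f\|_p\,\|kE^{-\beta/q}\|_q}{2\|\phi\|}.
\]
This is the stated inequality. If $k$ is bounded, its right side is bounded
uniformly in $a$, since $\beta<n+1$. The growth estimate follows by applying
\eqref{pointwise} to $f$ at the point $a$.
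\end{proof}

For completeness we check that Ryabykh's theorem itself survives in the ball.
The proof adapts the dilation argument that underlies the case $n=1$ (see
\cite{F1,Ry}).

\begin{theorem}\label{ryabykh}
For every $n$, the $A^p$ extremal function $F$ of a kernel $k\in H^q$ belongs
to $H^p$.
\end{theorem}

\begin{proof}
Expansion in homogeneous polynomials gives
\[
t\frac{d}{dt}\phi(F_t)=n\int_{\partial\B}F_t\conj k\,d\sigma-n\phi(F_t).
\]
For $r\ge1/2$, let $I(r)$ be the average of $M_p(F,t)^p$ over $r<t<1$, which is
finite. Integrating the identity above, we find that
\[
1-\|F_r\|_{A^p}\le\frac{\Rp\phi(F-F_r)}{\|\phi\|}
\le C(1-r)\bigl(1+I(r)^{1/p}\bigr).
\]
On the other hand,
\[
2n\int_r^1M_p(F,t)^p\,t^{2n-1}\,dt=1-r^{2n}\|F_r\|_{A^p}^p
\le2n(1-r)+p(1-\|F_r\|_{A^p}).
\]
Thus $I(r)\le C(1+I(r)^{1/p})$, so $I(r)$ is bounded. Since
$M_p(F,r)^p\le I(r)$, the theorem follows.
\end{proof}

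Theorems \ref{main}, \ref{upper} and \ref{ryabykh}, together with the inclusion
$H^s\subset A^s$, give the following picture.

\begin{theorem}
Let $p\ne2$. Let $\gamma_p(n)$ be the infimum of the $\gamma$ such that
$M_\infty(F,r)=O((1-r)^{-\gamma})$ for every $A^p$ extremal function $F$ with
polynomial kernel. Then for all large $n$,
\[
\tfrac1{64}\sqrt{n/p}\;\le\;n+1-p\gamma_p(n)\;\le\;C_p\sqrt n .
\]
For $q\le q_1<\infty$, the implication
$k\in H^{q_1}\Rightarrow F\in H^{(p-1)q_1}$ holds in every dimension if
$q_1=q$. If $q_1>q$ it fails in all large dimensions, even when the hypothesis
is strengthened to ``$k$ is a polynomial'' and the conclusion is weakened to
$F\in A^{(p-1)q_1}$.
\end{theorem}

\section{Proof of the Lemmas}\label{lemmas}

It remains to prove Lemmas \ref{largealpha}, \ref{largep} and \ref{fredholm}.
The first two use the Brouwer degree, and the third uses Fourier analysis in
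the strip.

Let $\Omega\subset\R^j$ be a closed interval or rectangle. Call a continuous
map $(f,X):\Omega\to\R\times\R^j$ \emph{admissible} if it has no zero and $f>0$
on $\partial\Omega$. Its \emph{index} is the degree $\deg(X,\{f<0\},0)$, which
is invariant under homotopies through admissible maps. If $E$ is smooth and
$(E,\nabla E)$ is admissible, then by the Poincar\'e-Hopf theorem the index is
the Euler characteristic of $\{E\le0\}$. This has the following consequence.

\begin{itemize}
\item[$(*)$] Let $E_t$, $t_0\le t\le t_1$, be a smooth family of functions on
$\Omega$, all positive on $\partial\Omega$. Suppose that $(E_t,\nabla E_t)$ is
admissible for $t=t_0$ and $t=t_1$, with different indices. Then every
continuous map on $[t_0,t_1]\times\Omega$ that is uniformly close enough to
$(E_t,\nabla E_t)$ has a zero.
\end{itemize}

Indeed, a nearby map has the same indices at $t_0$ and $t_1$, and if it had no
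zero it would be an admissible homotopy.

\begin{proof}[{\bf Proof of Lemma \ref{largealpha}}]
For $t>0$ let
\[
H(t,c,b)=\int_\R e^{-tx^2}N_c(x)\cos bx\,dx .
\]
In the integrals of \eqref{balanced}, put $2\tau=\sqrt{\alpha/(2t)}$,
$\beta=2\tau b$ and $x=2\tau\theta$. The weight $\cos^\alpha\theta$ is then at
most $e^{-tx^2}$, and tends to it as $\alpha\to\infty$. Also $N_c$ and its
first derivatives are $O(e^{\nu|x|})$. So the three integrals, multiplied by
$2\tau$, $2\tau$ and $1$ respectively, converge to
\begin{equation}\label{limit}
H,\qquad H_c,\qquad-bH-2tH_b ,
\end{equation}
uniformly for $(t,c,b)$ in compact sets. We will use $(*)$ to show that for all
large $\alpha$ they have a common zero in a fixed compact set. At such a zero
$b\ne0$, because $N_c>0$, and we may replace $b$ by $|b|$. This gives a
balanced triple with $\beta\le C_p\sqrt\alpha$.

\smallskip
\emph{Case 1: $\nu$ is not an integer.} Take $c=0$ and drop it from the
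notation. The second integral then vanishes, since $N_c$ is even in $c$.

The function $N(x)=P_\nu(\cosh x)$ solves $N''+(\coth x)N'=\nu(\nu+1)N$. So it
continues analytically to the strip $0\le\Ip x\le3\pi/2$ slit along
$[i\pi,3i\pi/2]$, with at most exponential growth at infinity. Near $y=-1$,
\[
P_\nu(y)=\frac{\sin\pi\nu}{\pi}P_\nu(-y)\log(1+y)+
\text{an analytic function},
\]
and $1+\cosh x$ has a double zero at $i\pi$. Moving the contour in
$H=\int e^{-tx^2+ibx}N(x)\,dx$ to the top of the slit strip, we get
\begin{align*}
H(t,b)&=-4\sin(\pi\nu)\int_\pi^{3\pi/2}P_\nu(-\cos s)\,e^{ts^2-bs}\,ds
+O(e^{-3\pi b/2})\\
&\sim-4\sin(\pi\nu)\,b^{-1}e^{\pi^2t-\pi b}
\end{align*}
as $b\to\infty$, locally uniformly in $t>0$. Hence $E_t=-\sin(\pi\nu)H(t,\cdot)$
is positive for large $|b|$. Being real analytic, it has finitely many zeros.

For all but countably many $t$, these zeros are simple. To see this, note that
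$H_t=H_{bb}$. At a zero of order $j+2$, the function $G=\partial_b^jH$
satisfies $G=G_b=0$, and the Jacobian of $(G,G_b)$ with respect to $(t,b)$ is
$G_{bb}^2\ne0$. So for each $j$ these points are isolated. When the zeros are
simple, the index of $(E_t,E_t')$ on a long interval is half their number.

Since $N(x)\asymp e^{\nu|x|}$, the probability measure proportional to
$e^{-tx^2}N(x)\,dx$ concentrates where $2tx$ is near $\pm\nu$ as $t\to0$. Thus
$H(t,2ts)/H(t,0)\to\cos\nu s$ for each $s$, and the number of zeros tends to
infinity. We can therefore choose $t_0<t_1$ with simple zeros and different
indices. Now apply $(*)$ with $\Omega$ a long interval, noting that $(E,E_b)$
is an invertible linear transform of the first and third functions in
\eqref{limit}.

\smallskip
\emph{Case 2: $\nu$ is an integer, so that $\nu\ge2$.} With
$\kappa=1/(1+c^2)$ we have
\[
N_c(x)=\sum_{l=0}^\nu\binom\nu l\binom{\nu+l}l\kappa^l\sinh^{2l}(x/2)
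=\sum_{|j|\le\nu}a_j(\kappa)e^{jx},
\]
which defines the polynomials $a_j$. Integrating, we find that
$H=\sqrt{\pi/t}\,e^{-b^2/(4t)}E$, where
\[
E=\sum_{|j|\le\nu}a_j(\kappa)\lambda^{j^2}\cos js,\qquad
\lambda=e^{1/(4t)},\qquad s=\frac b{2t}.
\]
Again $(E,E_c,E_s)$ is an invertible linear transform of \eqref{limit}. We
apply $(*)$ with $\lambda$ as the parameter and
$(c,s)\in\Omega=[-c_0,c_0]\times[0,2\pi]$. For $\lambda\ge1$ we have $E>0$ at
$s=0$, and hence at $s=2\pi$. Also $E\to1$ as $|c|\to\infty$, uniformly for
bounded $\lambda$. So once the range of $\lambda$ has been chosen, $E>0$ for
$|c|\ge c_0$ if $c_0$ is large.

When $\lambda=1$,
\[
E=N_c(is)=P_\nu(1-u),\qquad u=\frac{1-\cos s}{1+c^2}.
\]
The levels of $u$ strictly between $0$ and $2$ are regular, and are nested
Jordan curves. The zeros of the Legendre polynomial are simple and lie in
$(-1,1)$. So $\{E\le0\}$ consists of disjoint annuli and at most one disc, and
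the index is $0$ or $1$. The same holds for $\lambda$ slightly larger than $1$.

When $\lambda$ is large, put $r=\kappa\lambda^\nu$. The term with $l=0$ and the
terms with $|j|=\nu$ contribute
\[
E^\infty=1+ar^\nu\cos\nu s,
\]
where $a>0$ depends only on $\nu$. Every other term is a constant multiple of
$r^l\lambda^{j^2-\nu l}\cos js$ with $1\le l\le\nu$ and $|j|\le\min(l,\nu-1)$,
so that $j^2-\nu l\le-1$. Hence $E-E^\infty$ and its images under $r\partial_r$
and $\partial_s$ are $O((1+r^\nu)/\lambda)$. On the other hand,
\[
|E^\infty|+|r\partial_rE^\infty|+|\partial_sE^\infty|\asymp1+r^\nu .
\]
For $c\ne0$ the operator $\partial_c$ is a nonzero multiple of $r\partial_r$.
For $c=0$ the number $r=\lambda^\nu$ is large, and the last estimate holds
without the middle term. So for large $\lambda$, and then large $c_0$, the
linear homotopy from $(E,\nabla E)$ to $(E^\infty,\nabla E^\infty)$ is
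admissible. The set
\[
\{E^\infty\le0\}=\{(1+c^2)^\nu\le-a\lambda^{\nu^2}\cos\nu s\}
\]
consists of $\nu$ disjoint discs. The index is thus $\nu\ge2$, and $(*)$
applies.
\end{proof}

For $p=4$ a limiting solution can be seen directly. At $\lambda=2$ and $s=\pi$
we have $E_s=0$ and $E=(1-9\kappa/2)^2$, which has a double zero at $c^2=7/2$.

\begin{proof}[{\bf Proof of Lemma \ref{largep}}]
By symmetry we integrate over $(0,\pi/2)$, and we take $c>0$. Define
\[
\sinh y=\frac{\sinh\tau\theta}{\sqrt{1+c^2}},\qquad
\varphi(\theta)=y+\log\cos\theta .
\]
Laplace's integral gives
\[
N=P_\nu(\cosh2y)=\frac1\pi\int_0^\pi(\cosh2y+\sinh2y\cos s)^\nu\,ds .
\]
It shows that as $p\to\infty$, $N=e^{py+o(p)}$ uniformly for bounded $y$. It
also shows that $p^{-1}\partial_y\log N$ is bounded by $1$ in modulus, and
tends to $1$ locally uniformly for $y>0$. Thus the measure
$N\cos^{p+d-2}\theta\,d\theta$ concentrates at the maxima of $\varphi$. We will
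arrange two maxima of equal height, at the first two positive zeros of
$\cos\beta\theta$.

Since $y_\theta=\tau\cosh\tau\theta/\sqrt{c^2+\cosh^2\tau\theta}$, the
derivative $\varphi'$ has the sign of $D-c^2$, where
\[
D(\theta)=(\tau^2\cot^2\theta-1)\cosh^2\tau\theta .
\]
On the interval where $D>0$, the function
\[
\tfrac12(\log D)'=\tau\tanh\tau\theta-\cot\theta
-\frac{(1+\tau^2)\tan\theta}{\tau^2-\tan^2\theta}
\]
has negative second derivative. So $D-c^2$ has at most three zeros, counting
multiplicity. At a critical point of $\varphi$ we have $y_\theta=\tan\theta$,
and hence $\varphi$ equals
\[
\Theta(\theta,\tau)=\artanh\Bigl(\frac{\tanh\tau\theta}{\tau}\tan\theta\Bigr)
+\log\cos\theta .
\]
This is a decreasing function of $\tau$.

Let $0<\theta_1<\theta_2<\pi/2$. As $\tau$ runs from $\tan\theta_2$ to
$\infty$, the ratio $D(\theta_2)/D(\theta_1)$ increases from $0$ to $\infty$,
with positive derivative. So there is exactly one pair $(\tau,c)$ for which
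$\theta_1$ and $\theta_2$ are both critical points of $\varphi$, and it depends
analytically on them. We use $(\beta,x_1,x_2)$ as parameters, with
$\theta_j=x_j/\beta$.

First let $x_1=\pi/2$ and $x_2=3\pi/2$. To the nearest integer, we have the
following values.
\[
\begin{array}{c|cc|cc}
(\beta,\tau)&(5,\,2.7)&(5,\,2.8)&(4,\,2.9)&(4,\,3.1)\\ \hline
D(\theta_1)&130&146&142&186\\
D(\theta_2)&117&155&103&241
\end{array}
\]
So $2.7<\tau<2.8$ when $\beta=5$, and $2.9<\tau<3.1$ when $\beta=4$. In these
two cases, respectively,
\begin{gather*}
\varphi(\theta_2)<\Theta(3\pi/10,\,2.7)<0.023<0.031<\Theta(\pi/10,\,2.8)
<\varphi(\theta_1),\\
\varphi(\theta_1)<\Theta(\pi/8,\,2.9)<0.038<0.078<\Theta(3\pi/8,\,3.1)
<\varphi(\theta_2).
\end{gather*}
The analytic function $\varphi(\theta_2)-\varphi(\theta_1)$ of $\beta$
therefore changes sign at some $\beta_0\in(4,5)$. For $\beta=\beta_0$, Rolle's
theorem gives a third critical point between $\theta_1$ and $\theta_2$. All
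three zeros of $D-c^2$ are then simple. Since $D>c^2$ near $0$, the points
$\theta_1$ and $\theta_2$ are the only local maxima of $\varphi$. This remains
true for nearby parameters. Choose a box
\[
|\beta-\beta_0|\le\epsilon,\qquad|x_1-\pi/2|\le\epsilon',\qquad
|x_2-3\pi/2|\le\epsilon'
\]
on which it is true and $4<\beta<5$. Taking $\epsilon$ small and then
$\epsilon'$ small, we may also assume that
$\varphi(\theta_2)-\varphi(\theta_1)$ is positive on one of the faces
$\beta=\beta_0\pm\epsilon$ and negative on the other.

Normalize $N\cos^{p+d-2}\theta\,d\theta$ to have mass one on $(0,\pi/2)$. Let
$m_1$ and $m_2$ be its masses to the left and right of $(\theta_1+\theta_2)/2$.
We have $y_c=-c(1+c^2)^{-1}\tanh y$. So the integrals of \eqref{balanced} are,
up to nonzero factors and errors tending to $0$ uniformly on the box,
\[
\sum_jm_j\cos x_j,\qquad\sum_jm_j\tanh y(\theta_j)\cos x_j,\qquad
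\sum_jm_j\tan\theta_j\sin x_j .
\]
As $y(\theta_1)<y(\theta_2)$, an invertible linear transformation turns them
into $\Psi+o(1)$, where
\[
\Psi=\bigl(m_1\cos x_1,\ m_2\cos x_2,\
m_1\tan\theta_1\sin x_1+m_2\tan\theta_2\sin x_2\bigr).
\]

Note that $\sin x_1>0>\sin x_2$ on the box. As $p\to\infty$, $m_1\to1$ on one
of the faces $\beta=\beta_0\pm\epsilon$, and $m_2\to1$ on the other. So each
component of $\Psi$ has opposite signs on its own pair of opposite faces, and
$\Psi$ has degree $\pm1$. Moreover, $|\Psi|$ is bounded below on the boundary
of the box, uniformly for large $p$. Indeed, the third component can be small
only if both $m_j$ are bounded away from $0$. This excludes the faces
$\beta=\beta_0\pm\epsilon$, and on each of the others $|\cos x_j|=\sin\epsilon'$
for some $j$. Hence the perturbed map $\Psi+o(1)$ has a zero in the box when
$p$ is large.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{fredholm}}]
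Let $L_\pm$ be the operator obtained from $L$ on replacing $\omega$ by
$\mp\theta$. We first choose $\delta$ so that $L_+$ and $L_-$ are invertible on
$\cH^0$. If $G=\int\tilde G(t,\theta)e^{it\rho}\,dt$, then by Plancherel's
theorem
\[
W(t)\,\widehat{\Pi G}(t)=\int_{-\pi/2}^{\pi/2}\tilde G(t,\theta)
e^{-t\theta}\cos^\alpha\theta\,d\theta .
\]
It follows that
$W(t)\widehat{L_\pm u}(t)=a_\pm(t\pm i\delta)\hat u(t)+b_\pm\conj{\hat u(-t)}$,
where
\[
a_\pm(\zeta)=\int_{-\pi/2}^{\pi/2}A_\theta e^{\mp i\beta\theta-2\zeta\theta}
\cos^\alpha\theta\,d\theta,\qquad
b_\pm=\int_{-\pi/2}^{\pi/2}B_\theta e^{\mp i\beta\theta}
\cos^\alpha\theta\,d\theta .
\]
So $L_\pm$ acts on the pair $(\hat u(t),\conj{\hat u(-t)})$, $t\ge0$, as
multiplication by $\mathcal A_\pm(t\pm i\delta)/W(t)$, where
\[
\mathcal A_\pm(\zeta)=\begin{pmatrix}a_\pm(\zeta)&b_\pm\\[2pt]
\conj{b_\pm}&\conj{a_\pm(-\conj\zeta)}\end{pmatrix}
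\]
is entire. As $t\to\infty$, the probability measures
$W(t)^{-1}e^{\mp2t\theta}\cos^\alpha\theta\,d\theta$ concentrate at the ends of
the interval. Hence the multiplier tends to a block diagonal matrix whose
blocks are unimodular multiples of $A_{-\pi/2}$ and $\conj{A_{\pi/2}}$. This
limit is invertible. In particular, $\det\mathcal A_\pm$ has only countably
many zeros. Choose $\delta\in(0,1)$ so that none of them has imaginary part
$\pm\delta$. The multipliers and their inverses are then bounded, so $L_\pm$
are invertible.

Next we construct a right inverse of $L$ on $\cH^0$ modulo compact operators,
and write $\equiv$ for equality in this sense. By \eqref{change}, $\Pi$ is
unitarily equivalent, through a multiplication operator, to the Bergman
projection of the disc with weight $(1-|w|^2)^\alpha$. Therefore
$\Pi\psi-\psi\Pi$ is compact on $\cL^0$ whenever $\psi$, as a function of $w$,
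is continuous in the closed disc (see \cite{Zhu2}, Chapter 8). Write
$T[\psi]u=\Pi(\psi u)$ and $\psi_\pm=\sqrt{\chi_\pm}$. For each real $s$, the
function $\psi_\pm e^{is\omega_\pm}$ is continuous in the closed disc. Since
$\psi_\pm$ is real, it commutes with $S_\theta$. Using
$\omega=\omega_\pm\mp\theta$, we get
\[
L\,T[\psi_\pm e^{-i\delta\omega_\pm}]\equiv
T[\psi_\pm e^{i(\beta+\delta)\omega_\pm}]\,L_\pm .
\]
Consequently
\[
L\sum_\pm T[\psi_\pm e^{-i\delta\omega_\pm}]\,L_\pm^{-1}\,
T[\psi_\pm e^{-i(\beta+\delta)\omega_\pm}]\equiv T[\chi_++\chi_-]=I .
\]

Finally, $\Lambda=(1+\partial_\rho)^l$ is an isomorphism of $\cH^l$ onto
$\cH^0$. All $\rho$-derivatives of $\omega$ of positive order are
$O(e^{-|\rho|})$. By Leibniz's rule, $(\Lambda L-L\Lambda)u$ is thus a sum of
terms $\Pi(C_ju^{(j)}+C_j'\conj{u^{(j)}})$ with $j<l$, where the matrix
functions $C_j$ and $C_j'$ are $O(e^{-|\rho|})$. Multiplication by
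$e^{-|\rho|}$ is compact from $\cH^1$ to $\cL^0$, because it is Hilbert-Schmidt
on the frequencies $|t|\le R$ and has norm $O(1/R)$ on the rest. So
$\Lambda L\Lambda^{-1}\equiv L$ on $\cH^0$, and $L$ has a right inverse modulo
compact operators on $\cH^l$ as well. Its range contains the range of a compact
perturbation of the identity, and is therefore closed and of finite
codimension.
\end{proof}

\end{document}
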